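# Interlayer Mediated Annealing of Arbitrary XY Spin Glasses

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dissipative networks of coupled condensates relax to local minima of the XY Hamiltonian. Annealing temporary couplings helps them avoid excited states, but for glassy systems the evidence has been numerical and the success partial. We prove that a quasi-3D annealing protocol works for every coupling matrix. Copies of the system are stacked between two frozen configurations, and the coupling between the copies is lowered as $1/t$. The mean energy of the stack then falls to the lower of the two end energies, or below it, at a power-law rate independent of the system size and of the barriers. Repeating this step brings the lattice model with Khalatnikov dissipation arbitrarily close to the XY ground state, without thermal activation, measurement or feedback. For finite-range or planar couplings, any prescribed energy per spin above the ground state is reached in a time independent of the number of spins.

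---

*Introduction.* Networks of parametric oscillators, lasers and polariton condensates can minimize spin Hamiltonians through their own relaxation [1–3]. Their common weakness is that relaxation stops at excited states. Kamaletdinov and Berloff [4] addressed it with quantized vortices mediated annealing (QVMA), in which temporary changes of the couplings let trapped vortices move. In their simulations, quasi-3D couplings removed all vortices from a planar ferromagnet. On 3545 periodic glassy matrices, QVMA found the lowest energy, to 0.5% of the spectral width, for 76% of the matrices.

Later proposals use additional spin components or amplitude collapse [5–8], and their performance on glasses is also assessed numerically. Convergence theorems for relaxation cover unfrustrated couplings [9–11] and couplings with a well-conditioned exact convex relaxation [12]. Thermal annealing converges for all couplings, but its guarantee requires logarithmically slow cooling [13], and the residual energy of a glass is expected to decay only logarithmically [14]. We know of no earlier guarantee for coupling annealing that covers arbitrary frustration.

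In this Letter we give such a guarantee for the model of Ref. [4],

$$
H=-\frac12\sum_{i,j}J_{ij}(\psi_i^*\psi_j+\text{c.c.})+\frac g2\sum_i(1-|\psi_i|^2)^2 . \tag{1}
$$

The $N\times N$ matrix $J$ is real and symmetric with zero diagonal, and we choose units so that $\sum_j|J_{ij}|\le1$. The target is the ground state (GS) of the XY energy

$$
E(\theta)=-\sum_{i<j}J_{ij}\cos(\theta_i-\theta_j),\qquad E_0=\min E ,
$$

to which $H/2$ reduces at unit amplitudes.

Firstly, we show that annealing the couplings between stacked copies of the system selects the lower of two energies. Secondly, we use this selection to reach the GS for every $J$, with explicit bounds on the time and the number of copies.

Several ingredients have a history. Coupled replicas are an established optimization heuristic [15–17]. The invasion of a metastable state by a lower one underlies spatial coupling [18,19] and the theory of fronts in gradient systems [20,21]. The first integral used below, and its control by the dissipation, appear in continuum form in Refs. [19–21]. Those works treat mean-field order parameters or nondegenerate wells, with estimates that depend on the potential. What we add is a finite-time bound for a discrete stack that is uniform over all landscapes and all numbers of spins. The recursion that organizes the selections is borrowed from digital algorithms [22–24].

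*Khalatnikov dynamics as a controlled phase flow.* We work with several layers of $N$ sites, label all sites by $a,b$, and use the dissipative equation of Ref. [4],

$$
i\dot\psi_a=-\sum_bC_{ab}\psi_b+g(|\psi_a|^2-1)\psi_a-iK_a\psi_a\sum_bC_{ab}(\psi_b^*\psi_a-\psi_b\psi_a^*). \tag{2}
$$

The sign of the $g$ term follows from Eq. (1). Reference [4] prints the opposite sign, and our proofs hold for either. Initially $|\psi_a|=1$ and the phases are arbitrary.

A *protocol* may use three controls, none of which depends on the state:

1. It varies the real symmetric couplings $C_{ab}(t)$.
2. It switches $K_a$ between $0$ and a given $K>0$.
3. It *randomizes* chosen sites by imprinting independent uniform phase shifts.

Section C of the Supplementary Information (SI) shows that the first control alone suffices when $K$ is large and more auxiliary sites are available.

Reversing all couplings while the dissipation is off undoes the conservative hopping, as in a spin echo. With time measured in units of $1/K$, rapid repetition of this echo reduces Eq. (2) to

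$$
\dot\theta_a=m_a\sum_bC_{ab}\sin(\theta_b-\theta_a)+\xi_a(t). \tag{3}
$$

We choose at each stage whether a site is *mobile* ($m_a=1$) or *frozen* ($m_a=0$). The residual drift $\xi$ depends only on the past. For any $g,K>0$ it can be made to satisfy $\int\max_a|\xi_a|\,dt\le\sigma$ over the whole protocol, with $\sigma$ as small as required (SI, Sec. A). We set $\xi=0$ until stated otherwise.

*Absence of traps in a quasi-3D stack.* Let $S$ be a set of $n$ spins. Let $U$ be the sum of the terms of $E$ that involve $S$, regarded as a function of the phases in $S$ with the others frozen. The normalization of $J$ gives

$$
|U|\le n,\qquad |\partial_iU|\le1,\qquad \|\nabla^2U\|\le2 . \tag{4}
$$

Take copies $\theta^0,\dots,\theta^M$ of $S$, each with energy $U_z=U(\theta^z)$. Join corresponding sites of adjacent copies by ferromagnetic bonds of strength $\lambda$, and freeze the end copies at $\theta^0=A$ and $\theta^M=B$. On a planar lattice, the vortices of $A$ and $B$ become the ends of vortex lines in the stack. The argument below does not need to track these lines and applies to any graph.

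Let $\delta^z\in[-\pi,\pi]^n$ equal $\theta^z-\theta^{z-1}$ modulo $2\pi$. Put $s^z=\sin\delta^z$, componentwise, and $c_z=\sum_i(1-\cos\delta_i^z)$. The interior layers obey

$$
\dot\theta^z=f^z\equiv\lambda(s^{z+1}-s^z)-\nabla U(\theta^z).
$$

The in-plane energy, interlayer energy and dissipation per layer are

$$
\bar U=\frac1M\sum_{z=1}^M\frac{U_{z-1}+U_z}2,\qquad V=\frac\lambda M\sum_{z=1}^Mc_z,\qquad D=\frac1M\sum_{z=1}^{M-1}|f^z|^2 .
$$

Write $U_*=\min\{U(A),U(B)\}$. We claim that *every* configuration of the stack satisfies

$$
\bar U-U_*\le\Big(1+\frac{8M}\lambda\Big)V+M\sqrt{\frac{2DV}\lambda}+\frac n{8\lambda}. \tag{5}
$$

To prove this, note that $|x-\sin x|\le x^2/2$ and $x^2\le\frac{\pi^2}2(1-\cos x)$ on $[-\pi,\pi]$. Taylor's theorem and Eq. (4) then give, for $y=z-1$ or $y=z$,

$$
|U_z-U_{z-1}-s^z\cdot\nabla U(\theta^y)|\le\tfrac32|\delta^z|^2\le8c_z . \tag{6}
$$

Define the pressure between adjacent layers by

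$$
P_z=\frac\lambda2|s^z|^2-\frac{U_{z-1}+U_z}2 .
$$

Its increment is

$$
P_{z+1}-P_z=\tfrac12(s^{z+1}+s^z)\cdot\big(f^z+\nabla U(\theta^z)\big)-\tfrac12(U_{z+1}-U_{z-1}).
$$

Applying Eq. (6) twice yields

$$
|P_{z+1}-P_z|\le\tfrac12|f^z|\,(|s^z|+|s^{z+1}|)+4(c_z+c_{z+1}). \tag{7}
$$

By reflecting the stack we may assume $U_*=U_0$. At that end, Eq. (6) and $|\nabla U|\le\sqrt n$ give

$$
P_1\ge-U_0+\frac\lambda2|s^1|^2-\frac{\sqrt n}2|s^1|-4c_1\ge-U_*-\frac n{8\lambda}-4c_1 .
$$

We sum Eq. (7) from this end, using the Cauchy–Schwarz inequality, $|s^z|^2\le2c_z$ and $\sum_zc_z=MV/\lambda$. For every $z$ we obtain

$$
P_z\ge-U_*-\frac n{8\lambda}-\frac{8M}\lambda V-M\sqrt{\frac{2DV}\lambda}.
$$

The average of $P_z$ over $z$ is at most $V-\bar U$, which proves Eq. (5).

Thus, for $\lambda\gg M$, a stack at rest can hold energy above $U_*$ only if it stores a comparable amount in its interlayer bonds. Lowering $\lambda$ removes that stored energy.

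**Theorem 1.** *Let $M\ge10$ and $\lambda(t)=M^2/(1+t)$. For every $J$, $A$, $B$ and every initial state of the interior layers,*

$$
\bar U(t)\le\min\{U(A),U(B)\}+\frac{V(0)+2n}{(1+t)^{1/3}}+\frac n{80M},\qquad 0\le t\le\frac M{10}-1 . \tag{8}
$$

*Proof.* In this time interval $\lambda\ge10M$. Put $F=V+\bar U-U_*-n/(80M)$. Equation (5) and the inequality $\sqrt{2(1+t)DV}\le V/6+3(1+t)D$ give

$$
F\le\Big(2+\frac45+\frac16\Big)V+3(1+t)D\le3\big[V+(1+t)D\big].
$$

Since $\partial F/\partial\theta^z=-f^z/M$ and $\dot\lambda/\lambda=-1/(1+t)$,

$$
\dot F=-D-\frac V{1+t}\le-\frac F{3(1+t)}. \tag{9}
$$

Hence $(1+t)^{1/3}F$ does not increase. Finally, $F(0)\le V(0)+2n$ and $V(t)\ge0$. ∎

If the layers initially interpolate linearly between $A$ and $B$ along shortest arcs, then $V(0)\le\pi^2n/2$. The excess per spin is then at most $7(1+t)^{-1/3}+1/(80M)$, however many barriers separate $A$ from $B$. Neither end needs to be a local minimum, and we need not know which end is lower.

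*Selection of the lower state.* It remains to prepare a smooth stack and extract a layer without measuring anything. Let $M$ be even and set $t_c=2\ln M$.

To *pull* a layer towards a frozen one, we join corresponding sites by unit bonds for a total time $t_c$. Each phase obeys $\dot\theta=\sin(\alpha-\theta)$, so $\tan[(\theta-\alpha)/2]$ is multiplied by $M^{-2}$. If $\theta$ starts uniformly distributed, this tangent is a Cauchy variable, and at the end

$$
\mathbb E\,|e^{i\theta}-e^{i\alpha}|^2=\frac4{1+M^2}. \tag{10}
$$

To *copy* a layer, we randomize the target and pull it towards the source. We measure the distance between layers by $(\mathbb E\,n^{-1}\sum_i|e^{i\theta_i}-e^{i\theta_i'}|^2)^{1/2}$. A copy is within distance $2/M$ of its source. By Eq. (4), their energies differ by at most $\pi n/M$ on average.

A *selection* between stored states $A$ and $B$ uses $M-1$ interior layers and one guide layer. Layers not being acted on are frozen.

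1. Randomize layer $M/2$ and copy it to the guide. Pull the guide towards $A$ in $M/2$ equal instalments. After instalment $j<M/2$, copy the guide to layer $M/2-j$.
2. Copy layer $M/2$ to the guide again, and do the same with $B$ and the layers $M/2+j$.
3. Switch on the bonds of $U$ in the interior layers and run the annealing of Theorem 1 until $1+t=M/10$.
4. Draw an index $z$ with the weights that define $\bar U$. If $z\ne0$, copy layer $z$ over $A$.

By rotational symmetry, the guide phases are uniformly distributed when the pull towards $A$ or $B$ begins, so Eq. (10) applies to that pull. Each instalment moves the guide by at most $2t_c/M$. Adjacent layers, including the end layers, are therefore within distance $L/M$, where $L=4+4\ln M$. Consequently $\mathbb E\,V(0)\le nL^2/2$.

Equation (8) is linear in $V(0)$, so the output satisfies

$$
\mathbb E\,U(\text{output})\le\min\{U(A),U(B)\}+\eta n,\qquad \eta=O(M^{-1/3}\ln^2M), \tag{11}
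$$

with an absolute constant. A selection takes time $O(M\ln M)$, independently of $n$. Section B of the SI shows that Eq. (11) remains valid with any drift of size $\sigma\le M^{-7}$, which we allow from now on.

*Arbitrary coupling matrices.* Arrange the spins in a rooted forest such that every nonzero $J_{ij}$ joins a spin to one of its ancestors. Let $h$ be the number of levels. A single path always works, with $h=N$. The least possible $h$ is the treedepth of the coupling graph, which is $O(\sqrt N)$ for planar graphs by recursive separation [23].

**Theorem 2.** *Fix any $g,K>0$, any $0<\varepsilon\le1$, and a coupling graph with such a forest. There is a protocol for Eq. (2) that, for every $J$ on this graph and all initial phases, leaves a designated layer with phases $\theta$ satisfying*

$$
\mathbb E\,E(\theta)\le E_0+\varepsilon N .
$$

*It uses $M+h+1$ layers and lasts a time $T/K$, where*

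$$
M=\tilde O(h^3\varepsilon^{-9/2}),\qquad T=O\big((6/\sqrt\varepsilon)^h\,M\ln M\big). \tag{12}
$$

*The number of switching times is polynomial in $T$. The values $J_{ij}$ enter only as the strengths of bonds that are switched on, off or reversed.*

Here $\tilde O$ omits powers of $\ln(2h/\varepsilon)$.

*Proof.* Besides the interior and guide layers, we use a working layer $X$ and one memory layer for each level. Let $S_i$ consist of spin $i$ and its descendants, and let $U^{(i)}$ be the energy of the bonds that involve $S_i$. The outside spins in $U^{(i)}$ are ancestors of $i$, and they are supplied by frozen sites of $X$.

The routine for $i$ repeats the following steps $q$ times:

1. Randomize site $i$ of $X$.
2. Run the routines of all children of $i$ simultaneously.
3. On $S_i$, select between the memory layer of this level and $X$, leaving the output in memory.

It ends by copying the memory to $X$ on $S_i$. The children do not interfere, because their sets $S_j$ are disjoint and have no bonds between them. Routines at the same level are padded to equal duration. The protocol runs the routines of all roots.

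Let $e_i$ be the worst-case expected value of $U^{(i)}(X)-\min U^{(i)}$ at the end of the routine. Let $\Phi(x)$ be the minimum of $U^{(i)}$ subject to $\theta_i=x$, and let $x_*$ be the phase of spin $i$ in a minimizer of $U^{(i)}$. Rotating only this spin, and using $|\partial_i^2U^{(i)}|\le1$, gives

$$
\Phi(x)\le\min U^{(i)}+\tfrac12\operatorname{dist}(x,x_*)^2 .
$$

Condition on the $q$ independent uniform phases produced by step 1. Let $x$ be the one nearest to $x_*$, at distance $\gamma$. The energy $U^{(i)}$ consists of the bonds from $i$ to its ancestors and the energies $U^{(j)}$ of its children. In the round that uses $x$, step 2 therefore leaves $X$ with expected energy at most $\Phi(x)+\sum_je_j$.

By Eq. (11), the selection in that round transfers this bound to the memory with a loss of at most $\eta|S_i|$. Each later selection, and the final copy, loses at most the same amount. The drift moves frozen phases by at most $\sigma$. It thus changes stored energies and the minima above by $O(\sigma|S_i|)$, which we absorb into the constant in $\eta$.

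Since $\mathbb P(\gamma>y)=(1-y/\pi)^q$, we have $\mathbb E\gamma^2=2\pi^2/[(q+1)(q+2)]$. Hence

$$
e_i\le\sum_{j\text{ child of }i}e_j+\frac{\pi^2}{q^2}+(q+1)\eta|S_i| .
$$

Summing over the forest and using $\sum_i|S_i|\le hN$ gives

$$
\mathbb E\,E-E_0\le N\Big[\frac{\pi^2}{q^2}+(q+1)h\eta\Big].
$$

Take $q=\lceil5/\sqrt\varepsilon\rceil$ and choose $M$ so that $\eta\le\varepsilon/[2h(q+1)]$. This gives the energy bound and the stated $M$.

The duration at level $k$ obeys $T_k\le q[T_{k+1}+O(M\ln M)]$ with $T_{h+1}=0$, which gives the stated $T$. Section A of the SI transfers the protocol to Eq. (2) and bounds the number of switching times. ∎

By compactness, every configuration with energy close enough to $E_0$ is close to a GS. Markov's inequality therefore shows that any neighbourhood of the set of ground states is reached with probability as near to one as desired.

On a fixed graph, the residual energy decays as a power of the running time, with an exponent that does not depend on the values $J_{ij}$. This remains true if the couplings must stay bounded. Dividing all couplings by $M^2$ is equivalent to multiplying $g$ and the duration by $M^2$.

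*Low-dimensional coupling graphs.* For local interactions the dependence on $N$ disappears.

**Theorem 3.** *Let $J$ be any matrix of range $\varrho$ on a box or torus in $\mathbb Z^d$, and let $\varepsilon\le1/2$. For any $g,K>0$, a protocol with $\mathrm{poly}(1/\varepsilon)$ layers reaches $E\le E_0+\varepsilon N$ with probability at least $1-\exp(-c\,\varepsilon^{d+2}N)$, in time*

$$
T=\begin{cases}\exp O\big(\ln^2(1/\varepsilon)\big),&d=1,\\[2pt] \exp O\big(\varepsilon^{1-d}\ln(1/\varepsilon)\big),&d\ge2 .\end{cases}
$$

*The constants depend only on $d$ and $\varrho$. The bounds for $d=2$ also hold on every planar graph.*

*Proof.* We use a block decomposition as in Refs. [23,24]. Put $\ell=\lceil12d\varrho/\varepsilon\rceil$. Cut every side of length at least $2\ell$ into intervals with lengths in $[\ell,2\ell)$, and omit the bonds between blocks. At most $2d\varrho N/\ell$ sites touch an omitted bond, so the omitted bonds have total absolute strength at most $\varepsilon N/6$. Thus $E-E_0$ exceeds the sum of the excess energies of the blocks by at most $\varepsilon N/3$.

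To build a forest for a block, remove a central slab of thickness $\varrho$ in each direction, or two opposite slabs if that direction is still periodic. Place the removed sites on a path, and attach below it the forests of the remaining pieces, built in the same way. This gives $h=O(\ell^{d-1})$ for $d\ge2$ and $h=O(\ln\ell)$ for $d=1$.

Apply Theorem 2 with accuracy $\varepsilon/3$ to all blocks independently and in parallel. A block has at most $b=(2\ell)^d$ sites, and its excess energy lies between zero and its number of sites. By Hoeffding's inequality, the total exceeds its mean by $\varepsilon N/3$ with probability at most $\exp[-2\varepsilon^2N/(9b)]$.

In a planar graph, removing $O(N/\sqrt b)$ vertices leaves components with at most $b$ vertices [23]. We omit the bonds at the removed vertices, choose $b=O(\varepsilon^{-2})$, and argue in the same way with $h=O(\sqrt b)$. ∎

These results include all the glassy matrices of Ref. [4]. They have finite range and constant degree $\nu\le16$, with $|J_{ij}|=1/\nu$ in our units. A maximal matching contains at least $N/4$ bonds. If we satisfy these bonds, or violate them all, and rotate the pairs and unmatched spins independently at random, all other bonds average to zero. Hence $\max E-\min E\ge N/(2\nu)\ge N/32$.

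Taking this range as the spectral width, Theorem 2 with $\varepsilon=p/6400$ meets the 0.5% criterion for every one of the 3545 matrices, with probability at least $1-p$ in a single run. The comparison concerns guarantees rather than cost: QVMA uses one layer, whereas our bounds at this accuracy are far too large for an experiment.

*In summary,* the pressure balance in a stack of copies ties its excess energy to the energy of the interlayer bonds, which annealing can remove. This turns dissipative relaxation into a selection between two states, at a cost that is polynomial in the inverse accuracy per spin and independent of the landscape. Repeated selection approaches the GS of every XY spin glass, and for finite-range or planar couplings it reaches any fixed energy density above the GS in a size-independent time. For dense graphs the time is exponential in $N$, as NP-hardness leads one to expect, and we claim no speedup over digital algorithms. Whether a few layers already give a practical gain remains open.

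## Supplementary Information

### A. Reduction to the phase flow at finite nonlinearity and dissipation

With $\psi_a=r_ae^{i\theta_a}$ and $\theta_{ba}=\theta_b-\theta_a$, Eq. (2) reads

$$
\begin{aligned}
\dot r_a&=-\sum_bC_{ab}r_b\sin\theta_{ba},\\
\dot\theta_a&=\sum_bC_{ab}\frac{r_b}{r_a}\cos\theta_{ba}-g(r_a^2-1)+2K_a\sum_bC_{ab}r_ar_b\sin\theta_{ba}.
\end{aligned} \tag{S1}
$$

Suppose a schedule for Eq. (3) has duration $T\ge1$. It consists of stages in which the $m_a$ are constant and $C$ is smooth, with randomizations between stages. Let $\Lambda\ge1$ bound the row sums of $|C|$ and $|\dot C|$. In Theorem 2 we may take $\Lambda=3M^2$.

Let $w(t)=\pm1$ be a symmetric square wave of period at most $\tau$, with a whole number of periods in each stage. Its integral $W(t)$ satisfies $|W|\le\tau$ and vanishes at the ends of each stage. We apply the couplings $wC_{ab}$ and the dissipation $K_a=Km_a(1+w)/2$.

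In time units $1/K$, the vector $x=(r,\theta)$ obeys $\dot x=Y_0+wY_1$. Using $w(1+w)=1+w$, the components at site $a$ are

$$
\begin{aligned}
Y_0&=\Big(0,\ \ m_a\sum_bC_{ab}r_ar_b\sin\theta_{ba}-\frac gK(r_a^2-1)\Big),\\
Y_1&=\Big(-\frac1K\sum_bC_{ab}r_b\sin\theta_{ba},\ \ \frac1K\sum_bC_{ab}\frac{r_b}{r_a}\cos\theta_{ba}+m_a\sum_bC_{ab}r_ar_b\sin\theta_{ba}\Big).
\end{aligned}
$$

All estimates below are in the maximum norm, with constants depending only on $g$ and $K$. While $1/2\le r_a\le2$, both fields and their first derivatives are $O(\Lambda)$. Along the solution we thus have $dY_1/dt=O(\Lambda^2)$.

The variable $y=x-WY_1$ satisfies

$$
y-x=O(\tau\Lambda),\qquad \dot y=Y_0(x,t)-W\frac{dY_1}{dt}=Y_0(x,t)+O(\tau\Lambda^2).
$$

The amplitude component of $Y_0$ vanishes, so $r_a-1=O(\tau\Lambda^2T)$. For small $\tau\Lambda^2T$ the amplitudes therefore never leave $[1/2,2]$. The phase components of $y$ then obey Eq. (3) with $\xi=O(\tau\Lambda^3T)$, so that

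$$
\sigma=O(\tau\Lambda^3T^2).
$$

At every randomization and at the final time, $y=x$.

Choosing $\tau$ as a small constant times $M^{-13}T^{-2}$ gives $\sigma\le M^{-7}$. There are $O(q^hM)$ stages and $M=O(T)$, so the number of switching times is polynomial in $T$.

### B. Effect of the drift on selection

Let $\sigma\le M^{-7}$. We compare steps 1 and 2 of a selection with a drift-free run that has the same initial state and the same random numbers.

Suppose that during a pull the initial phase and the source are in error by at most $e$. By Gronwall's inequality, the error throughout the pull is at most $(2e+\sigma)\exp(t_c)=(2e+\sigma)M^2$. Every interior layer results from at most three nested pulls: the copy to the guide, the pull of the guide, and the copy from the guide. Its error is therefore $O(M^6\sigma)=O(1/M)$, which increases $L$ by a constant.

In step 3, Eq. (5) still holds, because it is valid for every configuration. As a function of all phases, including the frozen ones, $F$ has Lipschitz constant at most $(2\lambda+4)n\le3M^2n$ in the maximum norm. The drift thus adds at most $3M^2n\max_a|\xi_a|$ to the right-hand side of Eq. (9), and at most $3M^2n\sigma$ to Eq. (8).

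The drift also changes $U_*$ by at most $2\sigma n$, and the energy of the copy in step 4 by $O(M^2\sigma n)$. These corrections affect only the constant in Eq. (11).

### C. Annealing with couplings alone

Fix the graph, $g$ and $\varepsilon$. We show that for every sufficiently large constant dissipation $K_a\equiv K$, a schedule of couplings on finitely many sites achieves $\mathbb E\,E\le E_0+2\varepsilon N$ for all $J$ on the graph. The initial state has unit amplitudes and independent uniform phases, as in the quenches of Ref. [4], and no imprinting is used.

In time units $1/(2K)$, the limit $K\to\infty$ of Eq. (S1) is Eq. (3) with all sites mobile and $\xi=0$. We first work in this limit.

Let the drift-free schedule of Theorem 2 have $Z$ stages, and let $R$ be a large integer. Replace each site by a cluster of $R^Z$ sites, and replace each randomization by a switch to an unused cluster. At the start, couple each cluster internally by equal all-to-all ferromagnetic bonds. Almost every initial state synchronizes [25]. By rotational symmetry, the limiting phases of the clusters are independent and uniform.

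Suppose for the moment that the synchronization is exact. In stage $j$, discard members from each cluster that should be mobile until $R^{Z-j}$ remain. Every other cluster has at least $R^{Z-j+1}$ members. If clusters $a$ and $b$ have sizes $n_a$ and $n_b$, join each pair of their members with strength $R^{Z-j}C_{ab}/(n_an_b)$. The clusters stay synchronized and obey

$$
\dot\theta_a=\frac{R^{Z-j}}{n_a}\sum_bC_{ab}\sin(\theta_b-\theta_a).
$$

The prefactor is $1$ for mobile clusters and at most $1/R$ for the others.

On a finite time interval, solutions depend continuously on the vector field and the initial data, uniformly over normalized $J$. We choose first $R$, then the synchronization time, and then $K$ large enough that each changes the expected final energy by at most $\varepsilon N/3$. This proves the claim.

Applied block by block, the construction also preserves the independence of $N$ in Theorem 3. It does not preserve the polynomial bound on the number of layers.
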